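\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\half}{\tfrac12}

\title{Separation of Variables for $\SL(2,\R)$ Spin Chains\\ in All Unitary Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct unitary separation of variables transforms for closed and open spin chains whose sites carry arbitrary infinite-dimensional irreducible unitary representations of $\GL(2,\R)$. The spectral measures are the Plancherel measures of $\GL(N,\R)$, $\GL(N-1,\R)$ and $\SO(N,N-1)$, restricted to generic representations. They charge non-real separated variables, and we show that this is unavoidable. For lowest weight $\SL(2,\R)$ chains we extend the known range of unitarity from spins $s>1/2$ to all $s>0$.
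\end{abstract}

\section{Introduction}

The algebraic Bethe ansatz \cite{STF} starts from a reference state, which many integrable models with infinite-dimensional local spaces do not have. For these models the main tool is Sklyanin's separation of variables (SoV) \cite{Skl}. One diagonalises an entry of the monodromy matrix, a polynomial with commuting operator coefficients, and takes its zeros $x_j$ as new coordinates. The spectral problem for the transfer matrix then splits into one-dimensional Baxter equations.

In infinite dimensions this change of coordinates has to be justified. One needs a measure space $(Y,\mu)$ and generalised eigenvectors $\Psi_\zeta$, $\zeta\in Y$, such that $f\mapsto(\Psi_\zeta,f)$ is a unitary map onto $L^2(Y,\mu)$. Symbolically, these are the orthogonality and completeness relations
\[
(\Psi_{\zeta'},\Psi_\zeta)=\delta_\mu(\zeta,\zeta'),\qquad
\int_Y\Psi_\zeta\,(\Psi_\zeta,\,\cdot\,)\,\dd\mu(\zeta)=1 .
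\]

For the Toda chain they were obtained from harmonic analysis on reductive groups \cite{STS,Wal}, and later by Kozlowski \cite{Koz} within the inverse scattering method. For $\SL(2,\R)$ chains in lowest weight representations, the eigenfunctions of the entries $A_N$, $B_N$ of the closed chain and $\mathbb B_N$ of the open chain were found in \cite{BDM,DKoM1,DKoM2}. Derkachov, Kozlowski and Manashov \cite{DKM} used Gustafson's integrals to prove that the three transforms are unitary when all spins exceed $1/2$. Their method was then applied to the principal series of $\SL(2,\mathbb C)$ \cite{Man,ADV}, and the one-site open $\SL(2,\R)$ chain with a boundary term was treated in \cite{ABDK}. For the principal series of $\SL(2,\R)$, Kirch and Manashov \cite{KM} constructed an SoV kernel and computed a Sklyanin measure. We know of no completeness theorem in that case, nor for the complementary series or for chains which mix the series.

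In this paper we remove the restriction on the series. Theorem~\ref{main} gives unitary transforms for $A_N$, $B_N$ and $\mathbb B_N$ when each site carries any principal series, any complementary series, or any sum $D^+\oplus D^-$ of a (limit of) discrete series and its conjugate. The separated variables turn out to be the infinitesimal character of a tempered representation of $\GL(N,\R)$, $\GL(N-1,\R)$ or $\SO(N,N-1)$. In particular they need not be real. Proposition~\ref{complex} shows that no choice of self-adjoint extensions makes them real, and an example shows that the doubling $D^+\oplus D^-$ cannot be dropped in general. Finally, Theorem~\ref{lowest} extends the theorem of \cite{DKM} to the whole unitary range $s>0$ of lowest weight representations.

Our method returns to harmonic analysis. We obtain the Hilbert space of the chain by averaging a tensor product of two Gelfand--Graev representations over the group, as in Rieffel induction \cite{Rie}. The identifications with Gelfand--Graev representations are $L^2$ forms of Rankin--Selberg unfolding \cite{JPSS,SV}. The algebraic link between Yangians and modules over $\mathfrak{gl}_N$ or $\mathfrak{so}_{2N}$ is not new: it comes from Olshanski's centraliser construction, see \cite{Mol}, and Lemmas~\ref{triang} and~\ref{orth} are versions of results of Khoroshkin and Nazarov \cite{KN1,KN2}. We prove them in the form we need.

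Section~\ref{s2} collects the facts from harmonic analysis and two general lemmas. Section~\ref{s3} defines the model, states the main theorem and relates the three operators to Capelli elements. Section~\ref{s4} proves completeness and the two further results. Appendix~\ref{app} contains the convergence estimates.

\section{Preliminaries}\label{s2}

Scalar products are linear in the second argument and induction is unitary. Positive constants which depend only on the normalisation of measures are omitted.

Let $H$ be $\GL(n,\R)$ or $\SO(n+1,n)$, let $U_H$ be a maximal unipotent subgroup and $\psi$ a generic character of $U_H$. The Gelfand--Graev representation $\mathcal G_H=\Ind_{U_H}^H\psi$ does not depend on $\psi$, so it is equivalent to its complex conjugate. Let $Y_H$ be the set of generic irreducible tempered representations of $H$, and $\mu_H$ the restriction of the Plancherel measure to $Y_H$. We use two known theorems.
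\begin{itemize}
\item[(W)] \emph{The Whittaker--Plancherel theorem} \cite{Wal}, \cite[Section 2.14]{BP}: $\mathcal G_H\cong\int^\oplus_{Y_H}\sigma\,\dd\mu_H(\sigma)$, with multiplicity one.
\item[(K)] \emph{Restriction to the mirabolic subgroup} \cite{Sah}. Let $P\subset\GL(n,\R)$ be the stabiliser of a non-zero vector or covector, and $U\subset P$ a maximal unipotent subgroup. If $\Pi$ is parabolically induced from unitary characters of $\GL(1,\R)$ and infinite-dimensional irreducible unitary representations of $\GL(2,\R)$, then $\Pi|_P\cong\Ind_U^P\psi$.
\end{itemize}

Let $c_n(v)\in U(\mathfrak{gl}_n)[v]$ and $d_m(v)\in U(\mathfrak{so}_m)[v]$ be the central polynomials which take the values $\prod_j(v+\nu_j)$ and $\prod_j(v^2-\nu_j^2)$ at the infinitesimal character $\nu$. For $\sigma\in Y_H$ with infinitesimal character $(\nu_1,\dots,\nu_n)$ we put
\[
x_j(\sigma)=\ii\nu_j .
\]

For $\GL(n,\R)$ every tempered $\sigma$ is generic. It is induced from $a$ characters $\operatorname{sgn}^{\epsilon_j}|\cdot|^{-\ii x_j}$ with real $x_j$ and from $(n-a)/2$ discrete series of $\GL(2,\R)$. Each discrete series contributes a pair of variables $t\pm\ii k/2$, with $t\in\R$ and $k\in\{1,2,\dots\}$. On each component, $\mu_H$ is a constant multiple of the Lebesgue measure in $x_1,\dots,x_a$ and the $t$'s, times
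\[
\prod_{1\le j<l\le n}|x_j-x_l|\ \prod_{1\le j<l\le a}\Big(\tanh\frac{\pi|x_j-x_l|}{2}\Big)^{(-1)^{\epsilon_j+\epsilon_l}} .
\]
For $\SO(n+1,n)$ the $x_j$ are defined up to sign, and isolated values in $\ii(\mathbb Z+\half)$ occur as well.

Given a unitary representation of a unimodular group $H$, we write
\[
(F_1,F_2)_H=\int_H(F_1,hF_2)\,\dd h
\]
whenever the integral converges absolutely. The next lemma is the source of both orthogonality and completeness.

\begin{Lemma}\label{fusion}
Let $\mathcal K,\mathcal K'$ be equivalent to $\mathcal G_H$, and let $\mathcal D,\mathcal D'$ be dense invariant subspaces whose matrix coefficients lie in $L^2(H)$. Realise $\mathcal K=\int^\oplus\sigma\,\dd\mu_H$ and $\mathcal K'=\int^\oplus\bar\sigma\,\dd\mu_H$, and put
\begin{equation}\label{U}
\mathcal U(\phi\otimes\phi')(\sigma)=\langle\phi_\sigma,\phi'_\sigma\rangle ,
\end{equation}
where the bracket is the bilinear pairing of $\sigma$ with $\bar\sigma$. Then $\mathcal U$ maps $\mathcal D\otimes\mathcal D'$ onto a dense subspace of $L^2(Y_H,\mu_H)$, and $(\mathcal UF_1,\mathcal UF_2)=(F_1,F_2)_H$.
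\end{Lemma}

\begin{proof}
The operators $\int^\oplus\sigma(h)$ generate the algebra of all decomposable operators on the Plancherel space. Hence an integrable field $\mathsf A_\sigma$ of trace class operators vanishes almost everywhere if
\begin{equation}\label{uniq}
\int\tr\big(\sigma(h)\mathsf A_\sigma\big)\,\dd\mu(\sigma)=0\quad\text{for all }h\in H ,
\end{equation}
where $\mu$ is the full Plancherel measure. For $\phi_1,\phi_2\in\mathcal D$ we have $(\phi_1,h\phi_2)=\int\tr(\sigma(h)\mathsf A_\sigma)\dd\mu$ with the rank one field $\mathsf A_\sigma=\phi_{2\sigma}(\phi_{1\sigma},\cdot\,)$. As an element of $L^2(H)$, this function has a Plancherel transform $\mathsf B_\sigma$. For every $\alpha\in C_c(H)$ the field $\sigma(\alpha)(\mathsf A_\sigma-\mathsf B_\sigma)$ satisfies \eqref{uniq}. Therefore $\mathsf A=\mathsf B$.

The same holds for $\mathcal D'$. In particular $\|\phi_\sigma\|^2$ and $\|\phi'_\sigma\|^2$ are square integrable, and Parseval's identity gives
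\[
\int_H(\phi_1,h\phi_2)(\phi_1',h\phi_2')\,\dd h=\int_{Y_H}\overline{\langle\phi_{1\sigma},\phi'_{1\sigma}\rangle}\,\langle\phi_{2\sigma},\phi'_{2\sigma}\rangle\,\dd\mu_H .
\]

Suppose that $\chi\in L^2(Y_H)$ is orthogonal to the range. Replacing $\phi$ by $h\phi$, we see that the field $\bar\chi(\sigma)\phi_\sigma\langle\,\cdot\,,\phi'_\sigma\rangle$ satisfies \eqref{uniq}. So $\chi(\sigma)\|\phi_\sigma\|\|\phi'_\sigma\|=0$ almost everywhere. Since $\mathcal D$ and $\mathcal D'$ are dense, $\chi=0$.
\end{proof}

The second lemma lets us pass from a group to a subgroup.

\begin{Lemma}\label{descent}
Let $H$ be a closed subgroup of a Lie group $G$, both unimodular. Let $\Omega\subset G$ be a submanifold such that multiplication maps $H\times\Omega$ diffeomorphically onto an open set of full measure, and write $\dd g=\dd h\,\dd\omega$. Let $\mathcal V$ be an invariant Fr\'echet space of smooth vectors of a unitary representation of $H$, on which $\int_H|(a,hb)|\dd h$ is bounded by a product of continuous seminorms. Consider smooth $F\colon G\to\mathcal V$ with $F(hg)=hF(g)$, supported in $H$ times a compact subset of $\Omega$, as vectors of the induced representation. Then $JF=\int_\Omega F(\omega)\dd\omega$ maps such functions onto $\mathcal V$, and
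\[
(F_1,F_2)_G=(JF_1,JF_2)_H .
\]
\end{Lemma}

\begin{proof}
Surjectivity is clear. Substituting $\omega g=h\omega'$ gives
\[
\int_G\int_\Omega(F_1(\omega),F_2(\omega g))\,\dd\omega\,\dd g=\int_\Omega\int_\Omega\int_H(F_1(\omega),hF_2(\omega'))\,\dd h\,\dd\omega'\,\dd\omega ,
\]
and the last integral converges absolutely.
\end{proof}

\section{Spin chains: operators and eigenfunctions}\label{s3}

Let $\pi_1,\dots,\pi_N$ be infinite-dimensional irreducible unitary representations of $\GL(2,\R)$. Let $\mathcal H=\bigotimes_k\pi_k$, and let $\mathcal H^\infty$ be its space of smooth vectors for $\GL(2,\R)^N$. Write $e^{(k)}=(e^{(k)}_{ab})$ for the matrix of generators at site $k$, and put
\[
L_k(u)=u-\ii e^{(k)}=u+\xi_k+\ii\begin{pmatrix}S^0_k&S^-_k\\S^+_k&-S^0_k\end{pmatrix},\qquad
T_N(u)=L_1(u)\cdots L_N(u)=\begin{pmatrix}A_N(u)&B_N(u)\\C_N(u)&D_N(u)\end{pmatrix}.
\]
The real inhomogeneity $\xi_k$ is given by the central character. The restriction of $\pi_k$ to $\SL(2,\R)$ is a principal series, a complementary series or a sum $D^+\oplus D^-$, and each of these occurs with any $\xi_k$. For the open chain, the upper right entry of $T_N(-u)\sigma_2T_N^t(u)\sigma_2$ is
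\[
\mathbb B_N(u)=B_N(-u)A_N(u)-A_N(-u)B_N(u).
\]

\begin{Theorem}\label{main}
For every $N\ge2$ and all $\pi_1,\dots,\pi_N$ there are unitary operators
\begin{align*}
\mathcal U_A&\colon\ \mathcal H\to L^2\big(Y_{\GL(N,\R)}\big),\\
\mathcal U_B&\colon\ \mathcal H\to L^2(\R,\dd p)\otimes L^2\big(Y_{\GL(N-1,\R)}\big),\\
\mathcal U_{\mathbb B}&\colon\ \mathcal H\to L^2(\R,\dd p)\otimes L^2\big(Y_{\SO(N,N-1)}\big),
\end{align*}
where each $Y_H$ carries the measure $\mu_H$, such that for all $f\in\mathcal H^\infty$
\begin{equation}\label{eig}
\begin{aligned}
\mathcal U_AA_N(u)f&=\prod_{j=1}^N\big(u-x_j(\sigma)\big)\,\mathcal U_Af,\\
\mathcal U_BB_N(u)f&=p\prod_{j=1}^{N-1}\big(u-x_j(\sigma)\big)\,\mathcal U_Bf,\\
\mathcal U_{\mathbb B}\mathbb B_N(u)f&=(2u+\ii)\,p\prod_{j=1}^{N-1}\big(x_j(\sigma)^2-u^2\big)\,\mathcal U_{\mathbb B}f .
\end{aligned}
\end{equation}
\end{Theorem}

Since $\mathcal H^\infty$ is nuclear, $\mathcal U_Af(\sigma)=(\Psi_\sigma,f)$ for distribution vectors $\Psi_\sigma$ defined for almost all $\sigma$. These form a complete orthogonal system of eigenfunctions of $A_N(u)$, and likewise in the other two cases. All three transforms will be given by formula \eqref{U}.

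We first note that $\pi_1$ may be chosen freely. The three operators involve only the first row of $L_1$, which spans the Lie algebra of a mirabolic subgroup $P_2$. By (K), $\pi_1|_{P_2}$ does not depend on $\pi_1$. For any $\pi_1$, the space $\mathcal H^\infty$ is a dense invariant space of smooth vectors of $P_2\times\GL(2,\R)^{N-1}$. It is therefore dense in the Fr\'echet space of all smooth vectors of that group \cite[Theorem 1.3]{Pou}. Multiplication operators are closed, so \eqref{eig} for one $\pi_1$ implies it for all. For odd $N$ we take for $\pi_1$ the principal series on even functions on $\R^2\setminus\{0\}$, homogeneous of degree $-1$, with generators $e_{ab}=y_a\partial_b+\half\delta_{ab}$.

\subsection{$A_N$ operator}

Let $E=(E_{jk})$ be the matrix of generators of $\mathfrak{gl}_n$. Define series in $v^{-1}$ by
\[
r(v)=\big(v+\tfrac{n-1}2+E^t\big)^{-1},\qquad \hat r(v)=c_n(v)r(v).
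\]
By the quantum Cramer rule \cite[Section 1.9]{Mol}, $\hat r(v)$ is a polynomial and
\begin{equation}\label{cramer}
\hat r_{nn}(v)=c_{n-1}(v-\half),\qquad
\big(v-\tfrac{n+1}2+E\big)\hat r(v)^t=c_n(v-1),\qquad
\tr\hat r(v)=c_n(v)-c_n(v-1).
\end{equation}
The third identity follows by comparing the trace of the second with that of $(v+\frac{n-1}2+E^t)\hat r=c_n$.

Let $\mathcal W$ be the algebra of polynomial differential operators in the entries $y_{ak}$ of a real $2\times n$ matrix $y$. Write $\partial_{ak}=\partial/\partial y_{ak}$ and $\mathscr E_{jk}=\sum_ay_{aj}\partial_{ak}$. The $2\times2$ matrix
\[
\mathsf t_{ab}(v)=c_n(v)\delta_{ab}+\sum_{j,k}y_{aj}\hat r_{jk}(v)\partial_{bk}
\]
has entries in $U(\mathfrak{gl}_n)\otimes\mathcal W[v]$ which are invariant under the diagonal action of $\GL(n,\R)$.

Take $n=N$ and split $\{1,\dots,N\}$ into consecutive blocks of sizes $n_1,\dots,n_m$. Let $\mathfrak m$, $\mathfrak v$, $\bar{\mathfrak v}$ be the block diagonal, strictly upper and strictly lower block triangular subalgebras. Let $c^{(\ell)}$ and $\mathsf t^{(\ell)}$ be the objects $c_{n_\ell}$ and $\mathsf t$ built from the $\ell$-th block.

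\begin{Lemma}\label{triang}
Let $\ev$ be a $\mathcal W$-linear map from a $U(\mathfrak{gl}_N)\otimes\mathcal W$-module to a $U(\mathfrak m)\otimes\mathcal W$-module such that
\[
\ev Z=0\quad(Z\in\mathfrak v),\qquad \ev Z=\big(Z+\half\tr_{\mathfrak v}\operatorname{ad}Z\big)\ev\quad(Z\in\mathfrak m).
\]
If $(E_{jk}+\mathscr E_{jk})\Phi=0$ for all $E_{jk}\in\bar{\mathfrak v}$, then $\ev(\mathsf t(v)\Phi)=\mathsf t^{(1)}(v)\cdots\mathsf t^{(m)}(v)\ev\Phi$.
\end{Lemma}

\begin{proof}
Fix $b$ and put $\Phi_j=\sum_kr_{jk}\partial_{bk}\Phi$, $f=\ev\Phi$ and $f_j=\ev\Phi_j$. The column $r\partial_b$ transforms under $E_{jk}+\mathscr E_{jk}$ in the same way as the column $\partial_b$. Hence $(E_{jk}+\mathscr E_{jk})\Phi_j=-\Phi_k$ for $E_{jk}\in\bar{\mathfrak v}$. Apply $\ev$ to
\[
\big(v+\tfrac{N-1}2\big)\Phi_k+\sum_jE_{jk}\Phi_j=\partial_{bk}\Phi .
\]
Let $k$ lie in block $\ell$, with $n_<$ indices before this block and $n_>$ after it. Earlier blocks contribute nothing. Block $\ell$ contributes $\sum_{j\in\ell}E_{jk}f_j+\half(n_>-n_<)f_k$. Each later $j$ contributes $-f_k-\mathscr E_{jk}f_j$. Thus
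\[
\big(v+\tfrac{n_\ell-1}2\big)f_k+\sum_{j\in\ell}E_{jk}f_j=\sum_a\partial_{ak}\Sigma_a^{(\ell+1)},\qquad
\Sigma_a^{(\ell)}=\delta_{ab}f+\sum_{j\text{ in blocks}\ \ge\ell}y_{aj}f_j .
\]
Solving for the $f_k$ gives $c^{(\ell)}\Sigma^{(\ell)}=\mathsf t^{(\ell)}\Sigma^{(\ell+1)}$. By the Harish-Chandra homomorphism, $\ev c_N=\prod_\ell c^{(\ell)}\ev$. So $\ev(\mathsf t_{ab}\Phi)=\prod_\ell c^{(\ell)}\,\Sigma^{(1)}_a$, and the claim follows.
\end{proof}

\begin{Lemma}\label{capelli}
$\mathsf t_{11}(v)$ is the image of $c_N(v)$ under $E_{jk}\mapsto E_{jk}+y_{1j}\partial_{1k}$.
\end{Lemma}

\begin{proof}
Take blocks of size one. Let $M_\nu$ be a lowest weight Verma module with generic parameter $\nu$, and let $\ev$ be the coefficient of its lowest vector. Then $M_\nu\otimes\mathbb C[y_{11},\dots,y_{1N}]$ is a direct sum of Verma modules. Their generators $\Phi$ are determined by $\ev\Phi=\prod_ky_{1k}^{l_k}$, $l_k\ge0$. Both operators multiply such a $\Phi$ by $\prod_k(v+\nu_k+l_k)$; for $\mathsf t_{11}$ this is Lemma~\ref{triang}. Both commute with $\mathfrak{gl}_N$, so they agree on the whole module. Generic Verma modules separate the elements of $U(\mathfrak{gl}_N)$.
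\end{proof}

From now on all blocks have size $2$, except that the first has size $1$ if $N$ is odd. Put $G=\GL(N,\R)$ and $M=\prod_\ell\GL(n_\ell,\R)$. We define two unitary representations $\rho,\rho'$ of $M$ block by block. On a block of size one both are trivial. On the block $\{k,k+1\}$,
\[
\rho(g)=\pi_k(\varepsilon g\varepsilon^{-1}),\qquad\rho'(g)=\pi_{k+1}\big((g^t)^{-1}\big),\qquad\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The group $M$ acts on functions of $y$ with values in $\rho^\infty\hot\rho'^\infty$ by
\[
(mf)(y)=|\det m|\,(\rho\otimes\rho')(m)f(ym).
\]
Let $\mathrm{Mat}^\circ$ be the set of $y$ whose $2\times n_\ell$ blocks all have rank $n_\ell$. Setting the $2\times2$ blocks equal to $1$ identifies the smooth $M$-invariant functions on $\mathrm{Mat}^\circ$ with $\mathcal H^\infty$. We let $U(\mathfrak m)$ act through $\rho$.

\begin{Lemma}\label{blocks}
At $v=\ii u+\half$, the product $\mathsf t^{(1)}(v)\cdots\mathsf t^{(m)}(v)$ acts on invariant functions as $\ii^NT_N(u)$.
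\end{Lemma}

\begin{proof}
For a block of size one, $\mathsf t_{ab}=v\delta_{ab}+y_a\partial_b$, which is $\ii L_1(u)_{ab}$. For a block of size two, let $E,E'$ be the generators of $\rho,\rho'$. An invariant function satisfies $\partial_{bj}f=-(\delta_{bj}+E_{bj}+E'_{bj})f$ at $y=1$. Using $c_2=\hat r\,(v+\half+E^t)$ and $\hat r=v-\half+\tr E-E^t$, we find at $y=1$
\[
\mathsf t(v)=\big(v-\half+\tr E-E^t\big)\big(v-\half-E'^t\big)=\big(\ii u+e^{(k)}\big)\big(\ii u+e^{(k+1)}\big)=\ii^2L_k(u)L_{k+1}(u).\qedhere
\]
\end{proof}

\subsection{$B_N$ operator}

Take the Fourier transform in the second row of $y$, so that $\partial_{2k}$ becomes multiplication by $\ii\eta_k$. The new coordinates are $w_k=y_{1k}$ and $w_{-k}=\eta_k$. The group $G$ acts on $w\in\R^{2N}$ by $(y_1,\eta)\mapsto(y_1g,\eta(g^t)^{-1})$ and preserves
\[
p(w)=\sum_{k=1}^Nw_kw_{-k}.
\]
It is transitive on each level set $p\ne0$. As base point we take $w^p=\sqrt{|p|}\,(e_N,\operatorname{sgn}(p)\,e_N)$, whose stabiliser is $\GL(N-1,\R)$. The entry $\mathsf t_{12}=\ii\sum y_{1j}\hat r_{jk}\eta_k$ contains no derivatives in $w$, and by \eqref{cramer}
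\begin{equation}\label{Bpoint}
\mathsf t_{12}(v)\big|_{w=w^p}=\ii p\,c_{N-1}(v-\half).
\end{equation}

\subsection{$\mathbb B_N$ operator}

Let $\widetilde G=\SO(N,N)$ be the special orthogonal group of $p(w)$. Its generators $X_{\alpha\beta}=E_{\alpha\beta}-E_{-\beta,-\alpha}$, with $\alpha,\beta\in\{\pm1,\dots,\pm N\}$, act on functions of $w$ by $\mathscr X_{\alpha\beta}=w_\alpha\partial_{w_\beta}-w_{-\beta}\partial_{w_{-\alpha}}$. The group $G$ is the Levi subgroup of two opposite parabolic subgroups $S,\bar S$. Their nilradicals are spanned by the $X_{j,-k}$ and by the $X_{-j,k}$, where $j,k>0$. Define the $\widetilde G$-invariant element
\[
\mathsf b(v)=\ii\,d_{2N}(v)\sum_{\alpha,\beta}w_\alpha R_{\alpha\beta}(v)w_{-\beta},\qquad R(v)=(v+N-1+X^t)^{-1}.
\]
In an orthonormal basis, the Cramer rule for the Sklyanin determinant \cite[Sections 2.11, 2.12 and 7.1]{Mol} reads $d_{2N}(v)R_{2N,2N}(v)=v\,d_{2N-1}(v-\half)$. Since $\sum_\alpha w_\alpha w_{-\alpha}=2p$, this gives
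\begin{equation}\label{BBpoint}
\mathsf b(v)\big|_{w=w^p}=2\ii p\,v\,d_{2N-1}(v-\half).
\end{equation}
Here $d_{2N-1}$ belongs to the stabiliser of $w^p$, which is isomorphic to $\SO(N,N-1)$ for both signs of $p$.

\begin{Lemma}\label{orth}
Let $\ev$ be a $\mathcal W$-linear map from a $U(\mathfrak{so}_{2N})\otimes\mathcal W$-module to a $U(\mathfrak{gl}_N)\otimes\mathcal W$-module, with $\ev X_{j,-k}=0$ and $\ev X_{jk}=(E_{jk}+\frac{N-1}2\delta_{jk})\ev$. If $(X_{-j,k}+\mathscr X_{-j,k})\Phi=0$ for all $j,k>0$, then
\[
\ev(\mathsf b(v)\Phi)=(-1)^N\big[\mathsf t_{12}(v)\mathsf t_{11}(1-v)-\mathsf t_{11}(v)\mathsf t_{12}(1-v)\big]\ev\Phi .
\]
\end{Lemma}

\begin{proof}
Put $\Phi_\alpha=\sum_\beta R_{\alpha\beta}w_{-\beta}\Phi$ and $f=\ev\Phi$. Let $f_\pm$ be the columns $(\ev\Phi_{\pm k})_k$, and write $y_1$, $\partial_1$, $\eta$ for the columns $(y_{1k})$, $(\partial_{1k})$, $(\eta_k)$. The column $Rw$ transforms like $(w_{-\alpha})$, so
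\[
\sum_{j>0}(X_{-j,k}+\mathscr X_{-j,k})\Phi_{-j}=-(N-1)\Phi_k .
\]
Also $X_{-j,-k}=-X_{kj}$ and $\mathscr X_{-j,k}=\eta_j\partial_{1k}-\eta_k\partial_{1j}$. Applying $\ev$ to $(v+N-1)\Phi_\beta+\sum_\alpha X_{\alpha\beta}\Phi_\alpha=w_{-\beta}\Phi$ therefore gives
\[
\big(v+\tfrac{N-1}2-E\big)f_-=y_1f,\qquad
\big(v+\tfrac{N-1}2+E^t\big)f_+=\eta\,(f-\partial_1\!\cdot f_-)+\partial_1(\eta\cdot f_-).
\]
The second equation implies
\[
c_N(v)\,(y_1\cdot f_++\eta\cdot f_-)=-\ii\,\mathsf t_{12}(v)(f-\partial_1\!\cdot f_-)+\mathsf t_{11}(v)(\eta\cdot f_-).
\]
The first equation and \eqref{cramer} imply $c_N(-v)f_-=-\hat r(1-v)^ty_1f$. Using the trace formula in \eqref{cramer}, we get
\[
c_N(-v)\,\eta\cdot f_-=\ii\,\mathsf t_{12}(1-v)f,\qquad c_N(-v)(f-\partial_1\!\cdot f_-)=\mathsf t_{11}(1-v)f .
\]
It remains to note that $\ev d_{2N}(v)=(-1)^Nc_N(v)c_N(-v)\ev$.
\end{proof}

\section{Completeness}\label{s4}

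Let $Q,\bar Q\subset G$ be the upper and lower block triangular subgroups, and put
\[
\Pi=\Ind_Q^G\rho,\qquad\Pi'=\Ind_{\bar Q}^G\rho',\qquad\widetilde\Pi=\Ind_S^{\widetilde G}\Pi,\qquad\widetilde\Pi'=\Ind_{\bar S}^{\widetilde G}\Pi' .
\]
Induced functions are equivariant on the left, and the group acts by right translations. Let $\mathcal S\subset L^2(\R^{2N})$ be the Schwartz space in $y$, or equivalently in $w$. We use three spaces of test vectors,
\[
\mathcal E(M)=\rho^\infty\hot\rho'^\infty\hot\mathcal S,\qquad
\mathcal E(G)=\Pi^\infty\hot\Pi'^\infty\hot\mathcal S,\qquad
\mathcal E(\widetilde G)=\widetilde\Pi^\infty\hot\widetilde\Pi'^\infty\hot\mathcal S,
\]
each with the diagonal unitary action of its group. In $\mathsf t$ and $\mathsf b$ the enveloping algebra acts on the first factor.

For $\mathsf G\in\{M,G,\widetilde G\}$, an element of $\mathcal E(\mathsf G)$ is a section with values in $\rho\otimes\rho'$ over a space $\mathcal Z$. This space is the product of two flag manifolds and $\R^{2N}$. On $\R^{2N}$ we use the coordinate $y$ for $M$, the coordinate $w$ for $\widetilde G$, and either of them for $G$. The following lemma is proved in Appendix~\ref{app}.

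\begin{Lemma}\label{conv}
{\rm (i)} The integral $\int_{\mathsf G}\int_{\mathcal Z}|(F_1(z),(gF_2)(z))|\,\dd z\,\dd g$ is bounded by a product of continuous seminorms of $F_1,F_2\in\mathcal E(\mathsf G)$.

{\rm (ii)} The matrix coefficients of $\Pi^\infty\otimes\mathcal S(\R^N)$ lie in $L^2(G)$. Those of $\Pi^\infty$ lie in $L^2(\GL(N-1,\R))$, and those of $\widetilde\Pi^\infty$ in $L^2(\SO(N,N-1))$. The same holds for $\Pi'$ and $\widetilde\Pi'$. For these two subgroups, $\Pi^\infty\hot\Pi'^\infty$ and $\widetilde\Pi^\infty\hot\widetilde\Pi'^\infty$ satisfy the hypothesis on $\mathcal V$ in Lemma~\ref{descent}.
\end{Lemma}

Let $0\le\chi_n\le1$ be smooth cut-off functions on $\mathcal Z$ which tend to $1$ almost everywhere. By (i) and dominated convergence,
\begin{equation}\label{cut}
(\chi_nF,\chi_nF)_{\mathsf G}\to(F,F)_{\mathsf G},\qquad(F-\chi_nF,F-\chi_nF)_{\mathsf G}\to0 .
\end{equation}
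So we may always restrict to sections with compact support in a given open set of full measure.

\begin{Lemma}\label{reduce}
For each $\mathsf G$ the form $(\cdot,\cdot)_{\mathsf G}$ is non-negative, and the Hausdorff completion of $\mathcal E(\mathsf G)$ is isomorphic to $\mathcal H$. Write $[F]\in\mathcal H$ for the class of $F$. For every $f\in\mathcal H^\infty$ there are $F\in\mathcal E(G)$ and $\widetilde F\in\mathcal E(\widetilde G)$ with $[F]=[\widetilde F]=f$ and
\[
\big[\mathsf t(\ii u+\half)F\big]=\ii^NT_N(u)f,\qquad\big[\mathsf b(\half-\ii u)\widetilde F\big]=\mathbb B_N(u)f .
\]
\end{Lemma}

\begin{proof}
\emph{The group $M$.} It acts freely and properly on $\mathrm{Mat}^\circ$, with quotient a point or $\R\mathrm P^1$. So the average $IF=\int_MmF\,\dd m$ maps the sections with compact support in $\mathrm{Mat}^\circ$ onto the smooth invariant functions, that is, onto $\mathcal H^\infty$. Moreover
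\[
(F_1,F_2)_M=\int(F_1(y),IF_2(y))\,\dd y=(IF_1,IF_2)_{\mathcal H}.
\]
By \eqref{cut}, the completion of $\mathcal E(M)$ is $\mathcal H$. The matrices $\mathsf t^{(\ell)}$ preserve supports and commute with $I$, so Lemma~\ref{blocks} describes their action on classes.

\emph{From $G$ to $M$.} Let $V,\bar V$ be the unipotent radicals of $Q,\bar Q$, and take $\Omega=\bar VV$. The map $\omega\mapsto(Q\omega,\bar Q\omega)$ embeds $\Omega$ as an open set of full measure in $Q\backslash G\times\bar Q\backslash G$. Regard $F\in\mathcal E(G)$ as an $\mathcal E(M)$-valued function $F(g_1,g_2)$, and suppose that its support is a compact subset of this open set. The modular characters of $Q$ and $\bar Q$ cancel on $M$. Hence $g\mapsto(gF)(1,1)$ identifies such $F$ isometrically with the functions of Lemma~\ref{descent}, for $\mathcal V=\mathcal E(M)$. Thus
\[
JF=\int_\Omega(\omega F)(1,1)\,\dd\omega
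\]
is onto $\mathcal E(M)$ and preserves the forms. By \eqref{cut} it identifies the completions.

Put $\Phi(g_1)=\int_\Omega(\omega F)(g_1,1)\,\dd\omega$ for $g_1\in Q\bar V$. The integrand has compact support, and $\Phi$ is invariant under the simultaneous action of $\bar V$ on $g_1$ and $y$. Evaluation at $g_1=1$ satisfies the hypotheses of Lemma~\ref{triang}, and $\ev\Phi=JF$. Since $\mathsf t$ commutes with $G$ and preserves supports,
\[
J(\mathsf tF)=\ev(\mathsf t\Phi)=\mathsf t^{(1)}\cdots\mathsf t^{(m)}JF .
\]
Choose $F$ so that $JF$ has compact support in $\mathrm{Mat}^\circ$ and $IJF=f$. Then $\mathsf t(\ii u+\half)$ acts on $[F]$ as $\ii^NT_N(u)$. The entries of $\mathsf t$ preserve both support conditions, so the same holds for products of entries.

\emph{From $\widetilde G$ to $G$.} Repeat the last step with $S,\bar S$ in place of $Q,\bar Q$ and with Lemma~\ref{orth} in place of Lemma~\ref{triang}. We get a map $\widetilde J$ onto $\mathcal E(G)$ which identifies the completions. Choose $\widetilde F$ with $\widetilde J\widetilde F=F$. At $v=\half-\ii u$, Lemma~\ref{orth} gives
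\[
\big[\mathsf b(v)\widetilde F\big]=(-1)^N\ii^{2N}\big(B_N(-u)A_N(u)-A_N(-u)B_N(u)\big)f=\mathbb B_N(u)f.\qedhere
\]
\end{proof}

\begin{Lemma}\label{GG}
The representations $\Pi\otimes L^2(\R^N)$ of $G$, $\Pi|_{\GL(N-1,\R)}$ and $\widetilde\Pi|_{\SO(N,N-1)}$ are equivalent to the Gelfand--Graev representations of these groups. The same holds for $\Pi'$ and $\widetilde\Pi'$.
\end{Lemma}

\begin{proof}
Let $P$ be the stabiliser of $e_N$. Since $L^2(\R^N)=\Ind_P^G1$, statement (K) gives
\[
\Pi\otimes L^2(\R^N)=\Ind_P^G(\Pi|_P)=\Ind_U^G\psi .
\]
Since $P=U\cdot\GL(N-1,\R)$, the restriction of $\Ind_U^P\psi$ to $\GL(N-1,\R)$ is its Gelfand--Graev representation.

Let $H$ be the stabiliser of $w^p$ in $\widetilde G$. The space $S\backslash\widetilde G$ is one family of maximal isotropic subspaces $\Lambda$. The map $\Lambda\mapsto\Lambda\cap(w^p)^\perp$ identifies it with the set of maximal isotropic subspaces of $(w^p)^\perp$, on which $H$ is transitive. Hence $\widetilde\Pi|_H=\Ind_{H\cap S}^H\Pi$. The parabolic subgroup $H\cap S$ of $H$ acts through its image in $\GL(\Lambda)\cong G$. This image is the mirabolic subgroup which fixes the linear form defined by $w^p$ on $\Lambda$. The preimage of its maximal unipotent subgroup is $U_H$, and $\psi$ pulls back to a character which is non-trivial on every simple root subgroup. By (K) and induction in stages, $\widetilde\Pi|_H\cong\mathcal G_H$. The primed cases are identical.
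\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The operator $A_N$.} Apply Lemma~\ref{fusion} to $\mathcal D=\Pi^\infty\otimes\mathcal S(\R^N)$ and $\mathcal D'=\Pi'^\infty\otimes\mathcal S(\R^N)$, where the two copies of $\R^N$ are the rows of $y$. Its hypotheses hold by Lemmas~\ref{conv} and~\ref{GG}. The space $\mathcal D\otimes\mathcal D'$ is dense in $\mathcal E(G)$, and the form is continuous. By Lemma~\ref{reduce}, $\mathcal U$ therefore defines a unitary operator $\mathcal U_A$ on $\mathcal H$.

The generators of $G$ on $\mathcal D$ are $E_{jk}+y_{1j}\partial_{1k}+\half\delta_{jk}$. By Lemma~\ref{capelli}, $\mathsf t_{11}(\ii u+\half)$ is the action on $\mathcal D$ of the central element $c_N(\ii u)$. Thus $\mathcal U$ turns it into multiplication by
\[
\prod_j(\ii u+\nu_j)=\ii^N\prod_j(u-x_j).
\]
Multiplication operators are closed, so this relation extends from $\mathcal D\otimes\mathcal D'$ to $\mathcal E(G)$. Lemma~\ref{reduce} now gives the first line of \eqref{eig}.

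\emph{The operator $B_N$.} Let $H=\GL(N-1,\R)$ and $\mathcal V=\Pi^\infty\hot\Pi'^\infty$. Regard $F\in\mathcal E(G)$ as a $\mathcal V$-valued function of $w$. For each sign of $p$, let $\Omega\subset G$ be the image of a smooth section of $G\to H\backslash G$ over an open set of full measure. The points $w^p\omega$ fill an open set $W^\circ\subset\R^{2N}$ of full measure, on which $\dd w=|p|^{N-1}\dd p\,\dd\omega$. For $F\in C_c^\infty(W^\circ;\mathcal V)$ put
\[
JF(p)=|p|^{(N-1)/2}\int_\Omega(\omega F)(w^p)\,\dd\omega .
\]
Lemma~\ref{descent}, applied at each $p$, shows that
\[
(F_1,F_2)_G=\int_\R\big(JF_1(p),JF_2(p)\big)_H\,\dd p .
\]
The map $J$ is onto $C_c^\infty(\R\setminus\{0\};\mathcal V)$. By Lemmas~\ref{fusion}, \ref{conv} and~\ref{GG}, the Hausdorff completion of $\mathcal V$ for $(\cdot,\cdot)_H$ is mapped unitarily onto $L^2(Y_H)$ by $\mathcal U$. Together with \eqref{cut} and Lemma~\ref{reduce}, this shows that $F\mapsto\mathcal U(JF(p))$ defines a unitary operator $\mathcal U_B$ from $\mathcal H$ onto $L^2(\R)\otimes L^2(Y_H)$.

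By invariance and \eqref{Bpoint},
\[
J\big(\mathsf t_{12}(\ii u+\half)F\big)(p)=\ii p\,c_{N-1}(\ii u)\,JF(p).
\]
So $\mathcal U_B$ turns $\mathsf t_{12}(\ii u+\half)$ into multiplication by $\ii^Np\prod_j(u-x_j)$. The entry $\mathsf t_{12}$ commutes with cut-off functions of $w$. By \eqref{cut} and closedness, the relation extends to all of $\mathcal E(G)$. Lemma~\ref{reduce} gives the second line of \eqref{eig}.

\emph{The operator $\mathbb B_N$.} Repeat the argument for $B_N$ with $\widetilde G$, $H=\SO(N,N-1)$, $\mathcal V=\widetilde\Pi^\infty\hot\widetilde\Pi'^\infty$ and $\mathsf b$, which also commutes with functions of $w$. By \eqref{BBpoint}, $\mathsf b(\half-\ii u)$ becomes multiplication by
\[
2\ii p\,(\half-\ii u)\prod_j(-u^2-\nu_j^2)=(2u+\ii)\,p\prod_j(x_j^2-u^2).\qedhere
\]
\end{proof}

Because $\mathcal G_H$ is multiplicity free, the equivalences used in \eqref{U} are unique up to a function of modulus one on $Y_H$. The resulting self-adjoint operators therefore do not depend on their choice.

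\subsection{Non-real separated variables}

We do not claim that $\mathcal H^\infty$ is a core, so other self-adjoint realisations may exist. None of them has only real separated variables.

\begin{Proposition}\label{complex}
Let $N\ge2$ in the case of $A_N$ and $\mathbb B_N$, and $N\ge3$ in the case of $B_N$. There is no isometry from $\mathcal H$ into an $L^2$ space which satisfies the corresponding relation \eqref{eig} with real-valued functions $p$ and $x_j$.
\end{Proposition}

\begin{proof}
The quantity $\sum_jx_j^2$ for $A_N$, and $p^2\sum_jx_j^2$ in the other two cases, is a polynomial $q$ in the coefficients of the operator. Such an isometry would give $(f,qf)\ge0$ for all $f\in\mathcal H^\infty$.

In the Kirillov model \cite{JL}, $\pi_k$ acts on $L^2(\R,\dd p_k/|p_k|)$ with $-\ii e_{12}=p_k$ and $e_{11}=p_k\partial_{p_k}$. The other two generators are fixed by the action of the centre, and $C_c^\infty(\R\setminus\{0\})$ consists of smooth vectors. Take $f_\lambda=\prod_k\phi_k(p_k/\lambda)e^{-\ii z_kp_k}$ with $\phi_k\in C_c^\infty(\R\setminus\{0\})$ and real $z_k$, and let $\lambda\to+\infty$. To leading order in $\lambda$, $L_k(u)$ acts as multiplication by
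\[
u+p_k\begin{pmatrix}-z_k&1\\-z_k^2&z_k\end{pmatrix}.
\]
So it is enough to find a point at which $q$, computed from these commuting matrices, is negative. For $(p_1,p_2,p_3)=(2,-1,2)$ and $(z_1,z_2,z_3)=(0,1,0)$ one finds
\[
A_2=u^2+u+2,\qquad\mathbb B_2=-2u(u^2+4),\qquad B_3=3u^2+4 .
\]
In each case $\sum x_j^2<0$. Further sites with $p_k=0$ only add zero roots, and the inequality persists for small $p_k\ne0$.
\end{proof}

The same model shows why discrete series enter Theorem~\ref{main} as $D^+\oplus D^-$. For $N=2$ put $p=p_1+p_2$ and $t=\log|p_1/p_2|$. The measure becomes $\dd p\,\dd t/|p|$, and
\[
B_2(u)=pu-\ii p\,\partial_t+2\xi_2p_1 .
\]
On $D^+\otimes D^-$ we have $p_1>0>p_2$, so at fixed $p$ the variable $t$ runs over a half-line. There $-\ii\partial_t$ plus a real function has unequal deficiency indices. Hence $B_2(0)$ has no self-adjoint extension on $D^+\otimes D^-$ which commutes with $p$.

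\subsection{Lowest weight chains}

If all sites carry lowest weight representations, no doubling is needed. Such a representation of the universal cover of $\SL(2,\R)$ is unitary and infinite-dimensional exactly for spin $\boldsymbol s>0$. It acts on the space of holomorphic functions on the upper half-plane with reproducing kernel $(\ii/(z-\bar z'))^{2\boldsymbol s}$.

For $\boldsymbol s_k>1/2$ it is proved in \cite{DKM} that three maps $\mathrm T^A_N$, $\mathrm T^B_N$, $\mathrm T^{\mathbb B}_N$ of the form $\varphi\mapsto\int\varphi(\zeta)\Psi_\zeta\,\dd\mu(\zeta)$ are unitary onto the space of the chain. Here $\zeta=x\in\R^N$ in the first case, and $\zeta=(p,x)$ with $p>0$ and $N-1$ real variables $x_j$ in the other two. The functions $\Psi_\zeta$ are symmetric in $x$, and even in each $x_j$ for $\mathbb B_N$. They are products of layer operators, one for each $x_j$, applied to $1$ or to $p^{\sum\boldsymbol s_k-1/2}e^{\ii pw}$.

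By Feynman's formula and the reproducing property, each integration in a layer operator is an average
\begin{equation}\label{beta}
f\ \longmapsto\ \frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\int_0^1\tau^{a-1}(1-\tau)^{b-1}f\big(\tau z+(1-\tau)z'\big)\,\dd\tau .
\end{equation}
The parameters have the form $a=s\mp\ii x_j$, $b=s'\pm\ii x_j$, with $s,s'\in\{\boldsymbol s_k\pm\ii\xi_k\}$. For $A_N$ each layer also contains a factor $(\ii/z)^{s-\ii x_j}$. In this form $\Psi_\zeta$ and $\mu$ make sense for all $\boldsymbol s_k>0$.

\begin{Theorem}\label{lowest}
The transforms $\mathrm T^A_N$, $\mathrm T^B_N$ and $\mathrm T^{\mathbb B}_N$ are unitary for all $\boldsymbol s_k>0$ and all real $\xi_k$.
\end{Theorem}

\begin{proof}
Let $z^0=(\ii,\dots,\ii)$. For a multi-index $n$, let $k_n$ be the vector which represents the functional $f\mapsto\partial^nf(z^0)$. The $k_n$ are linearly independent and span a dense subspace. The average \eqref{beta} sends $(w-\ii)^l$ to
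\[
\sum_{j=0}^l\binom lj\frac{(a)_j(b)_{l-j}}{(a+b)_l}(z-\ii)^j(z'-\ii)^{l-j},
\]
and $a+b$ does not depend on $x$. It follows that
\[
\partial^n\Psi_\zeta(z^0)=P_n(x)\quad\text{for }A_N,\qquad
\partial^n\Psi_\zeta(z^0)=p^{|n|+\sum\boldsymbol s_k-1/2}e^{-p}P_n(x)\quad\text{for }B_N,\ \mathbb B_N,
\]
where $P_n$ is a polynomial with coefficients real-analytic in $\boldsymbol s\in(0,\infty)^N$. Its degree in each $x_j$ is at most $|n|$. For $\mathbb B_N$, where a layer consists of two rounds of averages, the bound is $2|n|$. Symmetry, evenness and the eigenvalue equations persist by analyticity.

By Stirling's formula the density of $\mu$ is $O(e^{-\sum|x_j|})$, locally uniformly for complex $\boldsymbol s$ near $(0,\infty)^N$. So both sides of
\[
(k_n,k_{n'})=\int\partial^n\Psi_\zeta(z^0)\,\overline{\partial^{n'}\Psi_\zeta(z^0)}\,\dd\mu(\zeta)
\]
are real-analytic on $(0,\infty)^N$. They agree for $\boldsymbol s_k>1/2$ by \cite{DKM}, hence everywhere. Thus $k_n\mapsto\overline{\partial^n\Psi_\zeta(z^0)}$ extends to an isometry, and its adjoint is the transform in question.

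It remains to show that this isometry has dense range. For $A_N$, the $P_n$ with $|n|\le l$ are linearly independent, and their number is $\binom{N+l}{N}$. This is the dimension of the space of symmetric polynomials of degree at most $l$ in each variable. So the range contains all symmetric polynomials, and these are dense because $\mu$ decays exponentially.

In the other two cases, the $\binom{N-1+l}{N-1}$ polynomials $P_n$ with $|n|=l$ span, for the same reason, the symmetric polynomials of degree at most $l$ in each $x_j$, respectively in each $x_j^2$. So for every symmetric (and, for $\mathbb B_N$, even) polynomial $P$, the range contains $p^{l+\sum\boldsymbol s_k-1/2}e^{-p}P(x)$ for all large $l$. These functions span a dense subspace.
\end{proof}

The last density argument is unchanged if $\mu$ is multiplied by a positive polynomial weight. Hence the $k_n$ span a core for each coefficient of $A_N$, $B_N$ and $\mathbb B_N/(2u+\ii)$. When all $2\boldsymbol s_k$ are integers, the $k_n$ lie in $\mathcal H^\infty$. The subspace $\bigotimes_kD^+_k\subset\mathcal H$ then reduces the self-adjoint operators of Theorem~\ref{main}, and on it they coincide with those diagonalised in \cite{DKM}.

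\section{Summary}

We have obtained unitary SoV transforms for the closed and open chain with any infinite-dimensional irreducible unitary representations of $\GL(2,\R)$ at the sites, and for lowest weight chains with any positive spins. In the first case the spectral measure does not depend on the representations or on the inhomogeneities. It is a Plancherel measure, and discrete series produce its non-real components.

Some questions remain. The transforms of Theorem~\ref{main} are defined through the Whittaker--Plancherel decomposition, and we have not identified their kernels with the iterated integrals of \cite{KM}. We have not treated the continuous series of the universal cover of $\SL(2,\R)$, nor the general boundary matrices of \cite{ABDK}.

\appendix
\section{Convergence of the group averages}\label{app}

We prove Lemma~\ref{conv}. Let $K$ be the standard maximal compact subgroup of $\mathsf G$. Write the singular values of $g\in\mathsf G$ as $e^{t_j}$, or as $e^{\pm t_j}$ for $\widetilde G$. Put $|t|=\sum_{j=1}^N|t_j|$ and $\varrho_{\mathsf G}(t)=\half\sum_{\alpha>0}|\alpha(t)|$. In the Cartan decomposition, the Haar measure is at most $Ce^{2\varrho_{\mathsf G}(t)}\dd t$. The spherical function with a real parameter $\lambda$, $\max|\lambda_j|\le\theta$, satisfies \cite[Chapter VII]{Kna}
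\begin{equation}\label{sph}
\varphi^{\mathsf G}_\lambda(g)\le C(1+|t|)^de^{-\varrho_{\mathsf G}(t)+\theta|t|}.
\end{equation}

Each $\pi_k$ is tempered or belongs to the complementary series. So there are $\theta<\half$ and a Hilbert Sobolev norm $\|\cdot\|_s$ such that
\[
|(a,\pi_k(m)b)|\le C\varphi_{(\theta,-\theta)}(m)\|a\|_s\|b\|_s .
\]
This is a bound on the norm of an operator between Hilbert spaces, so it passes to tensor products. Let $\lambda$ equal $(\theta,-\theta)$ on blocks of size two and $0$ on a block of size one. Then the coefficients of $\rho(m)\otimes\rho'(m')$ are bounded by $C\varphi^M_\lambda(m)\varphi^M_\lambda(m')$ times the product of the Sobolev norms.

Realise both flag manifolds on $K$. Let $\mathsf Q\subset\mathsf G$ be either of the two inducing parabolic subgroups with Levi subgroup $M$. Write $kg\in\mathsf Q K$, and let $m(kg)$ be the Levi component. Induction in stages gives
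\[
\int_K\delta_{\mathsf Q}^{1/2}(m(kg))\,\varphi_\lambda^M(m(kg))\,\dd k=\varphi^{\mathsf G}_\lambda(g).
\]
Next, let $a_\alpha$ be the singular values of $g$ acting on $\R^{2N}$. In either coordinate they are the $e^{t_j}$ taken twice, or the $e^{\pm t_j}$. For large $L$,
\[
\prod_\alpha a_\alpha^{1/2}\int_{\R^{2N}}(1+|w|)^{-L}(1+|wg|)^{-L}\,\dd w\le C\prod_\alpha\min\big(a_\alpha^{1/2},a_\alpha^{-1/2}\big)=Ce^{-|t|}.
\]
Together these bounds give
\[
\int_{\mathcal Z}|(F_1(z),(gF_2)(z))|\,\dd z\le\|F_1\|_*\|F_2\|_*\,\varphi_\lambda^{\mathsf G}(g)^2e^{-|t|}
\]
for a continuous seminorm $\|\cdot\|_*$. By \eqref{sph}, the integral over $\mathsf G$ is at most a multiple of $\int(1+|t|)^{2d}e^{-(1-2\theta)|t|}\dd t$, which is finite. This proves (i).

The same computation bounds the coefficients of $\Pi^\infty\otimes\mathcal S(\R^N)$ by $C\varphi^G_\lambda(g)e^{-|t|/2}$, which is square integrable. It also bounds the coefficients of each induced representation by $C\varphi_\lambda^{\mathsf G}$, and those of the tensor product of two of them by $(\varphi_\lambda^{\mathsf G})^2$ times continuous seminorms. On $H=\GL(N-1,\R)\subset G$ and on $H=\SO(N,N-1)\subset\widetilde G$ we have $t_N=0$ and $\varrho_{\mathsf G}(t)=\varrho_H(t)+\half|t|$. By \eqref{sph}, $\varphi_\lambda^{\mathsf G}$ is square integrable on $H$. This proves (ii).

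\end{document}
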